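# A short proof of EDP convergence from a reaction network to the DLSS equation with nonlinear mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke, Schlichting and Stephan proved that the gradient structure of the reaction network $X_{k-1}+X_{k+1}\rightleftharpoons 2X_k$ converges to that of the DLSS equation with mobility $\rho^\alpha$, for every $\alpha>0$. We give a short, self-contained proof. The spatial estimate follows from the arithmetic–geometric mean inequality and one summation by parts. A single application of Fatou's lemma then gives both the lower bound for the whole dissipation and strong convergence. No Aubin–Lions theorem is used.

## 1. Introduction

We consider the equation
$$\partial_t\rho=-\partial_{xx}(\rho^\alpha\,\partial_{xx}\log\rho)\qquad\text{on }\mathbb T=\mathbb R/\mathbb Z,\quad \alpha>0. \tag{1}$$
For $\alpha=1$ this is the Derrida–Lebowitz–Speer–Spohn (DLSS) equation.

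**Known results.** For $\alpha=1$, Matthes, Rott, Savaré and Schlichting [MRSS] introduced a spatial discretization of (1) and proved convergence to weak solutions. Mielke, Schlichting and Stephan [MSS] interpreted this scheme as a reaction network and extended it to all $\alpha>0$ and a large class of rates. Their main theorem (Result B, stated in detail as Theorem 3.6) is convergence in the sense of the energy–dissipation principle (EDP).

To my knowledge, theirs is the only proof. It first establishes strong space-time compactness, using the Aubin–Lions theorem of Rossi and Savaré [RS], and then treats the two parts of the dissipation separately. The recent analogue for the porous medium equation [HMS2] also uses an Aubin–Lions argument.

**What is new.** We prove the theorem for all $\alpha>0$, all admissible rates, and all sequences of curves with bounded initial entropy and dissipation. There are three main simplifications.

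1. **The spatial estimate** (Lemma 1) follows from AM–GM and summation by parts. This replaces the case analysis of a two-variable polynomial and the interpolation argument in [MSS, Lemmas 3.7 and 3.9].
2. **The lower bound for the slope** (Lemma 2) is weak lower semicontinuity of an $L^2$ norm, applied to second differences of $\log c$. It needs no strong convergence of gradients, in contrast to [MSS, Corollary 3.8 and Proposition 3.15].
3. **The strong compactness step disappears.** We apply Fatou's lemma to the slope *minus* the dual dissipation potential. At a fixed time, only subsequences with bounded slope matter, and these converge uniformly. This replaces [MSS, Lemma 3.11 and Propositions 3.12 and 3.14].

The commutator estimate of [MSS] and the inequalities imported there from [HMS1] are not needed either. We also prove the uniform-in-time entropy bound, which [MSS] asserts without proof for general curves.

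Some ingredients are borrowed. The variable $c^{\alpha/4}$ and the treatment of the flux by duality come from [MSS]. The summation by parts is a discrete form of the classical identity $\int u'^4=-3\int uu'^2u''$, cf. [LV]. Applying Fatou's lemma to the slope alone is standard [SS]. The proof itself uses only textbook analysis.

**Two corrections.** The detailed statement [MSS, Theorem 3.6] claims time regularity in $W^{1,1}(0,T;L^1)$. This clause is false. We prove it with $L^1$ replaced by $(W^{2,\infty})^*$, the space actually used in their proof. Also, the additive constant in the flux embedding must preserve the mean rather than set it to zero. Section 5 gives a counterexample for each point. All other assertions are proved as stated. The separate Results A and C of [MSS] are neither used nor reproved.

## 2. Setting and statement

Fix $\alpha,T>0$, and put $Q=(0,T)\times\mathbb T$ and $h=1/N$. We identify a vector in $\mathbb R^N$ with the step function taking its values on the cells $[(k-1)h,kh)$. This is the embedding $\iota_N$ of [MSS]. Unmarked integrals and norms are over $\mathbb T$. Write
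$$f_\pm=f(\cdot\pm h),\qquad \nabla_hf=\frac{f_+-f}{h},\qquad \Delta_hf=\frac{f_+-2f+f_-}{h^2}.$$
Let $\mathcal P^N$ be the set of nonnegative step functions of integral $1$. For $c\in\mathcal P^N$ put $g=\sqrt{c_-c_+}$. The rate equation of the network is
$$\dot c=\Delta_hJ,\qquad J=h^{-2}\sigma(c,g)(c^2-g^2).$$

**Assumption.** The function $\sigma(a,b)(a^2-b^2)$ extends continuously from $(0,\infty)^2$ to $[0,\infty)^2$, and
$$\Big(\frac{a^\alpha-b^\alpha}{\alpha(a-b)}\Big)^2\frac1{\max(a,b)^\alpha}\le\sigma(a,b)\le\frac{\max(a,b)^\alpha}{ab}\qquad(a,b>0), \tag{2}$$
where the left side is read as a limit when $a=b$. These are conditions (A1) and (A3) of [MSS, Assumption 2.2]. We do not need their other conditions.

Put $m(a,b)=ab\,\sigma(a,b)$ and $s(a,b)=2(a-b)^2\sigma(a,b)$. Both extend continuously to $[0,\infty)^2$. This is clear off the diagonal. On the diagonal it follows from (2) and from $s\le2\sigma|a^2-b^2|$. We have $m=0$ when $ab=0$, and (2) gives
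$$m(a,a)=a^\alpha,\qquad m(a,b)\le\max(a,b)^\alpha,\qquad s(a,b)\ge\tfrac2{\alpha^2}\big(a^{\alpha/2}-b^{\alpha/2}\big)^2. \tag{3}$$
We abbreviate $m[c]=m(c,g)$.

**Discrete functionals.** Let $\Psi_h(z)=4h^{-4}\big(\cosh(h^2z/2)-1\big)$. Its power series shows that
$$z^2/2\le\Psi_h(z)\le\Psi_1(z),\qquad \Psi_h(z)\to z^2/2\ \text{ locally uniformly as }h\to0. \tag{4}$$
The dissipation potential and the slope of [MSS] are
$$R_N(c,J)=\int\sup_{z\in\mathbb R}\big(Jz-m[c]\Psi_h(z)\big),\qquad S_N(c)=h^{-4}\int s(c,g).$$
By definition, every bounded measurable function $\xi$, step function or not, satisfies
$$\int J\xi\le R_N(c,J)+\int m[c]\,\Psi_h(\xi). \tag{5}$$
Since $h^2\Delta_h\log c=2\log(g/c)$, we also have
$$h^{-4}s(c,g)=m[c]\,\Psi_h(\Delta_h\log c)\qquad\text{wherever }cg>0. \tag{6}$$

We write $(c,J)\in\mathrm{CE}_N$ if $c:[0,T]\to\mathcal P^N$ is absolutely continuous, $J:[0,T]\to\mathbb R^N$ is measurable, and $\dot c=\Delta_hJ$ a.e. The entropy is $E(c)=\int F(c)$, where $F(r)=r\log r-r+1\ge0$. Set
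$$D_N(c,J)=\int_0^T\big(R_N(c,J)+S_N(c)\big)\,dt,\qquad L_N(c,J)=E(c(T))-E(c(0))+D_N(c,J).$$

**Continuum functionals.** We write $(\rho,j)\in\mathrm{CE}$ if each $\rho(t)$ is a probability density, $j\in L^1(Q)$, and
$$\int\rho(t)\phi=\int\rho(0)\phi+\int_0^t\!\!\int j\,\phi''\qquad\text{for all }t\in[0,T],\ \phi\in C^2(\mathbb T). \tag{7}$$
With $u=\rho^{\alpha/4}$, the relaxed slope is
$$\mathcal S(\rho)=\frac2{\alpha^2}\int\big((u^2)''-4u'^2\big)^2\qquad\text{if }u\in W^{1,4}\text{ and }u^2\in H^2,$$
and $\mathcal S(\rho)=\infty$ otherwise. The dissipation is
$$\mathcal D(\rho,j)=\iint_Q\frac{j^2}{2\rho^\alpha}+\int_0^T\mathcal S(\rho)\,dt.$$
Where $\rho=0$, the quotient is $0$ if $j=0$ and $\infty$ otherwise.

**The flux embedding.** Put $\mathcal I_NJ=\Lambda_h*J$, where $\Lambda_h(x)=h^{-1}\max(1-|x|/h,0)$. Since $(\Lambda_h*f)''=\Delta_hf$, this is the embedding $\partial_{xx}^{-1}\Delta_hJ$ of [MSS], normalized to have the same mean as $J$.

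**Theorem.** *Let $(c^N,J^N)\in\mathrm{CE}_N$ satisfy $\sup_NL_N(c^N,J^N)<\infty$ and $\sup_NE(c^N(0))<\infty$. Then $(c^N,\mathcal I_NJ^N)\in\mathrm{CE}$. Moreover, there is $(\rho,j)\in\mathrm{CE}$ with $\sup_tE(\rho(t))<\infty$ such that the following hold along a subsequence.*

**(i) Compactness.**
- *$c^N(t)\rightharpoonup\rho(t)$ in $L^1(\mathbb T)$ for every $t\in[0,T]$.*
- *$c^N\to\rho$ strongly in $L^1(Q)$ and weakly in $W^{1,1}(0,T;X)$, where $X=W^{2,\infty}(\mathbb T)^*$.*
- *$J^N$ and $\mathcal I_NJ^N$ converge to $j$ weakly in $L^1(Q)$, and hence as measures.*

**(ii) Lower bounds.** *For every $t\in[0,T]$,*
$$\liminf_N E(c^N(t))\ge E(\rho(t)),\qquad\text{and}\qquad\liminf_N D_N(c^N,J^N)\ge\mathcal D(\rho,j).$$

**(iii) Solutions.** *If $L_N(c^N,J^N)\le0$ and $E(c^N(0))\to E(\rho(0))$, then $(\rho,j)$ is an EDI (energy–dissipation inequality) solution of (1):*
$$E(\rho(T))+\mathcal D(\rho,j)\le E(\rho(0)).$$

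Part (iii) covers the discrete energy–dissipation balance solutions of [MSS], which satisfy $L_N=0$.

## 3. Three lemmas

Put $\theta=\alpha/(1+\alpha)\in(0,1)$.

**Lemma 1.** *There is $C=C(\alpha)$ such that, for all $c\in\mathcal P^N$ and $u=c^{\alpha/4}$,*
$$\|\nabla_hu\|_4^4+\|\Delta_h(u^2)\|_2^2+\|u\|_\infty^4+\int c^{1+\alpha}+\int m[c]^{1/\theta}\le C\big(1+S_N(c)\big).$$

*Proof.* Put $p=\nabla_hu$, $v=\sqrt{u_-u_+}=g^{\alpha/4}$ and $q=h^{-2}(u^2-v^2)$. By (3), $\|q\|_2^2\le\frac{\alpha^2}2S_N(c)$. Since $u_-+u_+\ge2v$,
$$-u\,\Delta_hu\le2h^{-2}u(u-v)\le2|q|.$$
Sum by parts, using $p-p_-=h\Delta_hu$ and $p^2+pp_-+p_-^2\ge0$:
$$\int p^4=-\int u\,\frac{p^3-p_-^3}{h}=\int(-u\Delta_hu)\,(p^2+pp_-+p_-^2)\le6\,\|q\|_2\,\|p\|_4^2.$$
Thus $\|p\|_4^2\le6\|q\|_2$, which bounds the first term. The identity
$$\Delta_h(u^2)=(p+p_-)^2-2q$$
bounds the second. Since $\int c=1$, we have $\min u\le1$, and so $\|u\|_\infty\le1+\|p\|_1$. By (3), each of the last two terms is at most
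$$\int\max(c,g)^{1+\alpha}\le\|c\|_\infty^\alpha\int(c+g)\le2\|u\|_\infty^4.\qquad\square$$

**Lemma 2.** *Suppose that, along some sequence $N\to\infty$, $c^N\in\mathcal P^N$ converges weakly in $L^1$ to $\rho$ and $S_N(c^N)$ is bounded. Then $c^N\to\rho$ and $m[c^N]\to\rho^\alpha$ uniformly, and*
$$\liminf_N S_N(c^N)\ge\mathcal S(\rho).$$

*Proof.* Let $u^N=(c^N)^{\alpha/4}$. By Lemma 1, the piecewise linear interpolants of $u^N$ are bounded in $W^{1,4}$. They differ from $u^N$ by at most $h^{3/4}\|\nabla_hu^N\|_4$. By Arzelà–Ascoli, every subsequence of $u^N$ has a further subsequence converging uniformly to a continuous function. This limit must be $u:=\rho^{\alpha/4}$.

Hence $\rho$ is continuous, and $c^N$ and $c^N_\pm$ converge to it uniformly. Continuity of $m$ and (3) give $m[c^N]\to\rho^\alpha$ uniformly. The bounds on the difference quotients in Lemma 1 give $u\in W^{1,4}$ and $u^2\in H^2$.

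Fix $\delta>0$ and let $U=\{\rho>\delta\}$. For large $N$, (6) and (4) give
$$S_N(c^N)\ge\frac12\int_Um[c^N]\,(\Delta_h\log c^N)^2\ge\frac{1-o(1)}2\int_U\rho^\alpha(\Delta_h\log c^N)^2.$$
So $\Delta_h\log c^N$ is bounded in $L^2(U)$. It converges weakly to $(\log\rho)''$, because $\log c^N\to\log\rho$ uniformly on the open set $U$. Weak lower semicontinuity yields
$$\liminf_N S_N(c^N)\ge\frac12\int_U\rho^\alpha\big((\log\rho)''\big)^2=\frac2{\alpha^2}\int_U\big((u^2)''-4u'^2\big)^2.$$

Now let $\delta\downarrow0$. The derivative of a Sobolev function vanishes a.e. on its zero set. Therefore $u'$, $(u^2)'$ and then $(u^2)''$ vanish a.e. on $\{\rho=0\}$, and the right side tends to $\mathcal S(\rho)$. $\square$

The last lemma is the discrete chain rule inequality; compare [HMS1, Proposition 6.1]. For positive curves it is immediate from (5) and (6). The proof below also allows zeros.

**Lemma 3.** *If $(c,J)\in\mathrm{CE}_N$, then $E(c(t))\le E(c(0))+D_N(c,J)$ for all $t\in[0,T]$.*

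*Proof.* Partition $[0,T]$ into Borel sets $A_1,A_2,\dots$ such that, for $t\in A_n$, every nonzero value of $c(t)$ is at least $1/n$. Choose $F_n\in C^1([0,\infty))$ equal to $F$ on $\{0\}\cup[1/n,\infty)$. Then $e_n(t)=\int F_n(c(t))$ is absolutely continuous, and it equals $e(t)=E(c(t))$ on $A_n$.

For $t\in A_n$ we have $\Delta_hF_n'(c)=\Delta_h\log c$ where $cg>0$, and $m[c]=0$ elsewhere. So (5) and (6) give
$$|e_n'|=\Big|\int J\,\Delta_hF_n'(c)\Big|\le R_N(c,J)+S_N(c)\qquad\text{a.e. on }A_n.$$
An absolutely continuous function $f$ maps a measurable set $A$ onto a set of measure at most $\int_A|f'|$. Since $e$ is continuous, its range is an interval. Therefore
$$|e(t)-e(0)|\le\big|e([0,T])\big|\le\sum_n|e_n(A_n)|\le\sum_n\int_{A_n}|e_n'|\,dt\le D_N(c,J).\qquad\square$$

## 4. Proof of the theorem

Write $D_N=D_N(c^N,J^N)$. Since $E\ge0$, the hypotheses give $D_N\le K$ for some constant $K$. By Lemma 3, $E(c^N(t))$ is bounded uniformly in $N$ and $t$. By Lemma 1, $c^N$ is bounded in $L^{1+\alpha}(Q)$ and $m[c^N]$ is bounded in $L^{1/\theta}(Q)$.

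**Step 1: weak limits.** Let $A\subset Q$ be measurable and $M>0$. Apply (5) with $\xi=M\mathbf 1_A\operatorname{sign}J^N$ and integrate in time. By (4) and Hölder's inequality,
$$\iint_A|J^N|\le\frac{K+C\,\Psi_1(M)\,|A|^{1-\theta}}{M}.$$
Thus $J^N$ is bounded in $L^1(Q)$. Taking $M$ large and then $|A|$ small shows that it is uniformly integrable. So is $\mathcal I_NJ^N$, which is an average of translates of $J^N$.

By the Dunford–Pettis theorem, both converge weakly in $L^1(Q)$ along a subsequence. They have the same limit $j$, because $\Lambda_h*\xi\to\xi$ uniformly for $\xi\in C(\overline Q)$.

By the entropy bound and Dunford–Pettis, all the $c^N(t)$ lie in one weakly compact subset of $L^1(\mathbb T)$. Pass to a final subsequence along which $c^N(0)$ converges weakly. For $\phi\in C^2(\mathbb T)$,
$$\int c^N(t)\phi=\int c^N(0)\phi+\int_0^t\!\!\int J^N\Delta_h\phi .$$
Since $\Delta_h\phi=\Lambda_h*\phi''$, this says that $(c^N,\mathcal I_NJ^N)\in\mathrm{CE}$.

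The right side converges for every $t$, because $\Delta_h\phi\to\phi''$ uniformly. So $c^N(t)$ has exactly one weak limit point $\rho(t)$. Hence $c^N(t)\rightharpoonup\rho(t)$ for every $t$, and (7) holds.

Weak lower semicontinuity of convex integrals now gives the entropy inequality in (ii), the bound $\sup_tE(\rho(t))<\infty$, and $\rho\in L^{1+\alpha}(Q)$.

**Step 2: Fatou's lemma.** Fix a bounded Borel function $\xi$ on $Q$ and a number $\lambda\ge0$. Define
$$G_N(t)=S_N(c^N(t))-\int m[c^N(t)]\,\Psi_h(\xi(t))-\lambda\,\|c^N(t)-\rho(t)\|_1 .$$
By (4) and Lemma 1, and because $\theta<1$,
$$G_N\ge S_N-C(1+S_N)^\theta-2\lambda\ge\tfrac12S_N-C', \tag{8}$$
with constants independent of $N$ and $t$. We claim that, for every $t$,
$$\liminf_NG_N(t)+\frac12\int\rho(t)^\alpha\xi(t)^2\ge\mathcal S(\rho(t)). \tag{9}$$

This is trivial if the lower limit is $+\infty$. Otherwise choose a subsequence, depending on $t$, that attains it. By (8), $S_N(c^N(t))$ is bounded along this subsequence, so Lemma 2 applies. Together with (4), it shows that the integral in $G_N(t)$ tends to $\frac12\int\rho^\alpha\xi^2$ and the last term tends to $0$. It also gives $\liminf S_N(c^N(t))\ge\mathcal S(\rho(t))$. This proves (9).

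By (5),
$$D_N-\lambda\|c^N-\rho\|_{L^1(Q)}\ge\iint_QJ^N\xi+\int_0^TG_N\,dt.$$
By (8), $G_N\ge-C'$, so Fatou's lemma applies. With (9) and $J^N\rightharpoonup j$, it gives
$$\liminf_N\Big(D_N-\lambda\|c^N-\rho\|_{L^1(Q)}\Big)\ge\iint_Q\Big(j\xi-\frac12\rho^\alpha\xi^2\Big)+\int_0^T\mathcal S(\rho)\,dt. \tag{10}$$

**Step 3: conclusions.** Take $\lambda=0$ in (10), and let $\xi$ be $j/\rho^\alpha$ truncated at $\pm n$. Where $\rho=0$, this means $\xi=n\operatorname{sign}j$. The first integrand on the right is then
$$\max_{|z|\le n}\big(jz-\tfrac12\rho^\alpha z^2\big),$$
which is nonnegative and increases to $j^2/(2\rho^\alpha)$. Monotone convergence gives $\liminf D_N\ge\mathcal D(\rho,j)$. This completes (ii).

Next take $\xi=0$ in (10). Then $\limsup_N\|c^N-\rho\|_{L^1(Q)}\le K/\lambda$ for every $\lambda>0$, so $c^N\to\rho$ in $L^1(Q)$.

By mollification, (7) extends to $\phi\in W^{2,\infty}$. Since $\partial_{xx}:L^1(Q)\to L^1(0,T;X)$ is bounded and linear,
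$$\partial_tc^N=\partial_{xx}\mathcal I_NJ^N\rightharpoonup\partial_{xx}j=\partial_t\rho\qquad\text{in }L^1(0,T;X).$$
This completes (i).

Finally, under the hypotheses of (iii), part (ii) gives
$$E(\rho(T))+\mathcal D(\rho,j)\le\liminf_N\big(E(c^N(T))+D_N\big)\le\lim_NE(c^N(0))=E(\rho(0)).\qquad\blacksquare$$

## 5. Why the two corrections are necessary

This section is not part of the proof. Both counterexamples use the following discretization.

Let $(\rho,j)\in\mathrm{CE}$, where $\rho>0$ and $\rho,\partial_x\rho,\partial_{xx}\rho,j$ are continuous on $\overline Q$. Set
$$c^N_k(t)=(\Lambda_h*\rho(t))(kh),\qquad J^N_k(t)=j(t,kh).$$
The functions $h\Lambda_h(kh-\cdot)$ form a partition of unity, so $c^N(t)\in\mathcal P^N$. Convolving $\partial_t\rho=\partial_{xx}j$ with $\Lambda_h$ shows that $(c^N,J^N)\in\mathrm{CE}_N$.

We have $c^N\to\rho$, $J^N\to j$ and $\Delta_h\log c^N\to\partial_{xx}\log\rho$, all uniformly. By (4), $R_N(c,J)\le\frac12\int J^2/m[c]$. Together with (4) and (6) for the slope, this gives
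$$\limsup_N D_N(c^N,J^N)\le\mathcal D(\rho,j)<\infty. \tag{11}$$
So this sequence satisfies the hypotheses of the theorem, and its limit is $(\rho,j)$.

**The limit need not lie in $W^{1,1}(0,T;L^1)$.** Take
$$\rho=1+\frac12\sum_{n\ge1}\frac{\sin(n^4t)\cos(2\pi nx)}{n^4},\qquad j=-\frac12\sum_{n\ge1}\frac{\cos(n^4t)\cos(2\pi nx)}{(2\pi n)^2}.$$
This pair has the properties required above. If $\partial_t\rho$ belonged to $L^1(Q)$, we would have
$$\iint_Q\partial_t\rho\,\cos(n^4t)\cos(2\pi nx)=\frac14\int_0^T\cos^2(n^4t)\,dt\longrightarrow\frac T8.$$
This contradicts the Riemann–Lebesgue lemma.

**The embedded flux cannot be normalized to mean zero.** Take $\rho=1+\frac12e^{-t}\cos2\pi x$ and $j_0=(\rho-1)/(4\pi^2)$. Then $(\rho,j_0)\in\mathrm{CE}$, $\int j_0=0$, and
$$\int j_0\,\rho^{-\alpha}=\frac1{4\pi^2}\int(\rho-1)(\rho^{-\alpha}-1)<0.$$
Hence $\mathcal D(\rho,j_0+\varepsilon)<\mathcal D(\rho,j_0)$ for a small constant $\varepsilon>0$.

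Discretize $(\rho,j_0+\varepsilon)$ as above. The mean-zero embeddings of $J^N$ converge to $j_0$, but (11) gives $\limsup D_N<\mathcal D(\rho,j_0)$. So the lower bound in (ii) would fail with that normalization. The mean-preserving choice is the one for which $J^N$ and $\mathcal I_NJ^N$ have the same limit, as [MSS, Lemma 3.5] asserts.
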